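\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Stability of the Borsuk--V\'azsonyi equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'opez-Campos, Oliveros and Ram\'irez Alfons\'in proved that a finite subset of $\R^3$ has Borsuk number 4 exactly when it contains the vertex set of a Reuleaux polyhedron. We prove a quantitative form of their theorem for all bounded sets. If a set of diameter 1 cannot be divided into three parts of diameter at most $1-\eps$, then some Reuleaux polyhedron has all its vertices within distance $C\eps^\theta$ of the set, where $C$ and $\theta>0$ are absolute constants. In particular, a bounded set has Borsuk number 4 if and only if its closure contains a limit of vertex sets of Reuleaux polyhedra. A configuration of ten points shows that $\theta$ cannot exceed $1/2$.
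\end{abstract}

\section{Introduction}

The \emph{Borsuk number} $a(S)$ of a bounded set $S\subset\R^d$ is the least number of parts of smaller diameter into which $S$ can be divided. Borsuk \cite{Bor} asked whether $a(S)\le d+1$. This fails in high dimensions \cite{KK}, but it holds in the plane and in $\R^3$ \cite{Bor,Egg,Per}, where one may ask which sets attain the bound. Boltyanski \cite{Bol} showed that a planar set has Borsuk number 3 precisely when it has a unique completion to a body of constant width. In $\R^3$, Hujter and L\'angi \cite{HL} considered a characterization out of reach even for finite sets.

The answer for finite sets came from the \emph{V\'azsonyi problem}. Among $n\ge4$ points of diameter 1 in $\R^3$, at most $2n-2$ pairs are at distance 1 \cite{Gru,Hep,Str}. The sets attaining this bound are called \emph{extremal configurations}, and were described by Kupitz, Martini and Perles \cite{KMP}. We call the vertex set of a Reuleaux polyhedron of width 1 a \emph{Reuleaux set} (see Section \ref{ball}).

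\begin{theorem}[L\'opez-Campos, Oliveros and Ram\'irez Alfons\'in \cite{LOR}]\label{finite}
For a finite set $V\subset\R^3$ of diameter 1, the following are equivalent: $V$ contains an extremal configuration; $a(V)=4$; $V$ contains a Reuleaux set.
\end{theorem}

Behind this result lies a topological structure. Swanepoel \cite{Swa} embedded diameter graphs in the projective plane, where 3-colorability is governed by non-bipartite quadrangulations \cite{GT,You}. Recently Dam\'asdi \cite{Dam} proved that every such quadrangulation is a diameter graph, which settles the combinatorial structure of Reuleaux polyhedra.

These results need the set to be finite and the distances to be exact. A ball has Borsuk number 4, although its finite subsets of full diameter have Borsuk number 2. Moreover, the pairs at distance at least $1-\eps$ can form arbitrarily large complete bipartite graphs, so no embedding is available for them. We remove both restrictions. For $S\subset\R^3$ of diameter 1, let
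\[
\Delta(S)=1-\inf_{S=S_1\cup S_2\cup S_3}\ \max_i\ \operatorname{diam}S_i,
\qquad
\rho(S)=\inf_{V}\ \max_{v\in V}\ \dist(v,S),
\]
where $V$ ranges over all Reuleaux sets. Thus $a(S)=4$ if and only if $\Delta(S)=0$, and $\rho(S)$ measures how far $S$ is from containing a Reuleaux set.

\begin{theorem}\label{main}
There are absolute constants $C,\theta>0$ such that every set $S\subset\R^3$ of diameter 1 satisfies
\[
\tfrac12\,\Delta(S)\ \le\ \rho(S)\ \le\ C\,\Delta(S)^\theta .
\]
The upper bound fails for every $\theta>1/2$, even for sets of ten points.
\end{theorem}

The point is that the constants are uniform: they depend neither on the number of points of $S$ nor on their mutual distances. We know of no earlier estimate of this kind. We do not determine the best exponent. The case $\Delta(S)=0$ extends Theorem \ref{finite} to bounded sets.

\begin{corollary}\label{limit}
Let $S\subset\R^3$ have diameter 1. The following statements are equivalent, limits being taken in the Hausdorff metric.
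\begin{enumerate}[label=(\roman*)]
\item The closure of $S$ contains a limit of extremal configurations.
\item $S$ has Borsuk number 4.
\item The closure of $S$ contains a limit of Reuleaux sets.
\item The closure of $S$ is a limit of finite sets of diameter 1 with Borsuk number 4.
\end{enumerate}
\end{corollary}

Section \ref{prelim} collects facts on ball polyhedra, bodies of constant width and 4-cycles of diameters. Section \ref{keysec} proves the key lemma: if the near-diameters cannot be 3-colored, every gap in the set is enclosed by a 4-cycle of near-diameters. In Section \ref{results} we make these cycles exact, complete them to an extremal configuration, and present the ten-point example. Some concluding remarks follow.

\section{Preliminaries}\label{prelim}

The letters $C,c$ and the notation $O(\cdot)$ refer to positive absolute constants. A \emph{direction} is a point of the unit sphere $\mathbb S^2$, and the \emph{hull} of a set of directions is its spherical convex hull.

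\subsection{Ball polyhedra}\label{ball}

Let $\B(X)$ be the intersection of the closed unit balls centered at the points of $X$. A set or point is \emph{compatible} with $X$ if it lies in $\B(X)$. It is then also compatible with the \emph{ball hull} $\B(\B(X))$. We shall use two elementary facts.

\begin{enumerate}[label=(F\arabic*)]
\item A unit ball containing two points contains every shorter circular arc of radius at least 1 joining them. The open arc lies in the interior of the ball, unless it has radius 1 and the same center as the ball \cite[Lemma 3.1$'$]{KMP}.
\item If $X$ has diameter at most 1 and $z$ is within $1+\tau$ of every point of $X$, where $\tau\le1/3$, then $z$ is within $4\tau$ of $\B(X)$. Indeed, the circumradius of $X$ is less than $2/3$ by Jung's theorem, so the homothety of ratio $1-3\tau$ about the circumcenter sends $z$ into $\B(X)$.
\end{enumerate}

Let $V$ be finite of diameter 1. Its \emph{diameter graph} joins the pairs at distance 1 and has $e(V)$ edges. Put
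\[
m(V)=2|V|-2-e(V)\ge 0 .
\]
A point $v\in V$ is \emph{essential} if $\B(V\setminus\{v\})\ne\B(V)$, and $V$ is \emph{tight} if all its points are essential. For $z\in\B(V)$, let $d(z)$ be the number of points of $V$ at distance 1 from $z$. When $V$ is tight, $z$ is a \emph{principal vertex} of $\B(V)$ if $d(z)\ge3$.

\begin{theorem}[\cite{KMP}]\label{kmp}
Let $V\subset\R^3$ be finite of diameter 1, with $|V|\ge3$. Every $v\in V$ with $d(v)\ge2$ is essential. If $V$ is tight, the boundary of $\B(V)$ is a cell decomposition of the sphere with $|V|$ facets, in which each vertex $z$ has degree $d(z)$. Hence, by Euler's formula,
\begin{equation}\label{euler}
\sum_{z\ \mathrm{principal}}\bigl(d(z)-2\bigr)=2|V|-4 .
\end{equation}
\end{theorem}

As in \cite{LOR}, $\B(V)$ is a \emph{Reuleaux polyhedron}, and $V$ a Reuleaux set, if this decomposition is that of a convex polytope and its vertex set is $V$. Reuleaux sets are extremal configurations.

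\subsection{Bodies of constant width}

Every set of diameter at most 1 has a \emph{completion}, that is, it lies in a convex body $K$ of constant width 1 (see \cite{MMO}). Let $\xi(u)$ be the boundary point of $K$ with outer normal $u$. Then $\xi(u)-\xi(-u)=u$. Since $|x-\xi(-u)|\le1$ for $x\in K$, we have
\begin{equation}\label{support}
|x-\xi(u)|^2\le2\langle\xi(u)-x,u\rangle\qquad(x\in K).
\end{equation}
Adding two instances of \eqref{support} shows that $\xi$ is 1-Lipschitz.

\begin{lemma}\label{width}
Let $x\in K$ and $0\le\eta\le1/10$.
\begin{enumerate}[label=(\alph*)]
\item If $y\in K$, $|x-y|\ge1-\eta$ and $u$ is the direction of $x-y$, then $|\xi(u)-x|\le\sqrt{2\eta}$.
\item If $|\xi(u)-x|\le\eta$ on a set of directions, then $|\xi(u)-x|\le2\sqrt\eta$ on its hull.
\item Suppose that $|\xi(u_i)-x|\le\eta$ for $i=1,2$, that $u$ lies on the spherical segment $[u_1,u_2]$, and that $|\xi(-v)-\xi(-u)|\le\eta$. Then
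$|u-u_1|\,|u-u_2|\,|u-v|^2\le C\sqrt\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The nonnegative numbers $\langle\xi(u)-x,u\rangle$ and $\langle y-\xi(-u),u\rangle$ have sum $1-|x-y|$. Apply \eqref{support}.

(b) The given directions are pairwise within distance $1+2\eta$. Their inner products are therefore at least $1/4$, and their convex combinations have norm at least $1/2$. The sublinear function $u\mapsto\max_{y\in K}\langle y-x,u\rangle$ is thus at most $2\eta$ on the hull. Apply \eqref{support}.

(c) Put $d=v-u$. By (b), $\xi(v)=x+d+O(\sqrt\eta)$, while $\xi(-u_i)=x-u_i+O(\eta)$. These points lie in $K$, so $|d|^2+2\langle d,u_i\rangle\le C\sqrt\eta$. Let $ru$ be the point of the chord $u_1u_2$ in direction $u$. Averaging, and using $2\langle d,u\rangle=-|d|^2$, we get $(1-r)|d|^2\le C\sqrt\eta$. Finally,
$1-r^2=|ru-u_1|\,|ru-u_2|\ge\frac14|u-u_1|\,|u-u_2|$.
\end{proof}

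\subsection{Rhombi and their wedges}

A \emph{rhombus} $R=(a_\pm;b_\pm)$ consists of four distinct points of diameter 1 with $|a_i-b_j|=1$ for all signs $i,j$. The pairs $a_\pm$ and $b_\pm$ are its \emph{diagonals}. In suitable coordinates,
\[
a_\pm=(\pm\alpha,0,h),\qquad b_\pm=(0,\pm\beta,0),\qquad \alpha^2+\beta^2+h^2=1,\qquad 0<\alpha,\beta\le\tfrac12,\quad h>0 .
\]
The \emph{edge} $E_a$ is the shorter arc from $a_-$ to $a_+$ on the circle of points at distance 1 from both $b_+$ and $b_-$. The edge $E_b$ is defined symmetrically. The \emph{rectangle} of $R$ is the hull of the four directions $a_i-b_j$, namely
\[
Q=\{u\in\mathbb S^2:\ h|u_1|\le\alpha u_3,\ h|u_2|\le\beta u_3\}.
\]
Edges and rectangle are Lipschitz functions of the vertices. We write $\pm Q=Q\cup(-Q)$. The \emph{wedges} of $R$ (compare \cite{Hyn,LOR}) are $W_a=D_a\cap\B(b_\pm)$ and $W_b=D_b\cap\B(a_\pm)$, where
\[
D_a=\{x: h|x_2|\le\beta(x_3-h)\},\qquad D_b=\{x: h|x_1|\le-\alpha x_3\}.
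\]
All statements about rhombi remain true when $a$ and $b$ are exchanged, which replaces $Q$ by $-Q$.

\begin{lemma}\label{wedge}
Let $R$ be a rhombus.
\begin{enumerate}[label=(\alph*)]
\item $W_a$ contains $E_a$ and lies in the ball hull of $E_a$.
\item Every point of $\B(a_\pm)\setminus\inte D_b$ is compatible with $W_a$.
\item A point of $W_b\cap\partial D_b$ other than $b_\pm$ is at distance 1 from at most one point of $\B(b_\pm)$.
\item If $x\in W_a$ and $y\in W_b$, the direction of $x-y$ lies in $Q$. For every $u\in Q$ there are $p\in W_a$ and $q\in W_b$ with $\langle p-q,u\rangle\ge1$.
\item If $p\in E_a$ and $q\in E_b$, then $|p-q|^2\ge1+c\,\alpha\beta\dist(p,\{a_\pm\})\dist(q,\{b_\pm\})$.
\item For distinct $q,q'\in E_b$, the \emph{subrhombus} $(a_\pm;q,q')$ has its edges in $W_a\cup W_b$ and its rectangle in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $E_a\subset W_a$. The extreme points of $W_a$ lie on the unit spheres about $b_\pm$. For a unit vector $v$, the point $b_++v$ lies in $W_a$ exactly when
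\begin{equation}\label{cap}
\beta\le -v_2\le\beta v_3/h .
\end{equation}
This region is the hull of the arc $E_a-b_+$, so (F1) applies.

(b) For $p\in E_a$ we have $1-|p-y|^2=\beta^2-|y|^2+2\langle p,y\rangle$. If $y\notin\inte D_b$, this function of $p$ attains its minimum on $E_a$ at an endpoint. Now use (a).

(c) The set $W_b\cap\partial D_b$ lies in the two circular segments cut off by the chord $b_-b_+$ from unit discs centered at $a_+$ and $a_-$. Use (F1).

(d) For $y\in W_b$ we have $y_3\le0$, and hence $|y_2|\le\beta$. So $h|x_2-y_2|\le\beta(x_3-y_3)$, and the first coordinate is symmetric. Now let $p$ maximize $\langle\cdot,u\rangle$ on $\B(b_\pm)$ and let $q$ minimize it on $\B(a_\pm)$. Both sets contain a completion of $R$, so $\langle p-q,u\rangle\ge1$. Either $p=b_\pm+u$, and then $p\in W_a$ by \eqref{cap}, or $p$ is the point of $E_a$ in direction $(u_1,0,u_3)$. Likewise $q\in W_b$.

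(e) Direct computation gives $|p-q|^2=1+2(p_3-h)|q_3|$ and $p_3-h\ge\alpha(\alpha-|p_1|)/2$. The factor $|q_3|$ is estimated in the same way.

(f) One edge lies in $E_b$. The other lies in the half-plane bounded by the line $a_-a_+$ and opposite to the midpoint of the first, hence in $D_a$. It is compatible with $b_\pm$ by (b), applied to the subrhombus. The claim on the rectangle follows from (d).
\end{proof}

\begin{lemma}\label{two}
Let $R,R'$ be rhombi whose union has diameter 1, with rectangles $Q,Q'$. At least one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item The edges of $R$ are compatible with the edges of $R'$.
\item $Q'\subset\pm Q$ or $Q\subset\pm Q'$.
\item $R$ and $R'$ share a diagonal. Their edges on the circle at distance 1 from this diagonal overlap in an arc, and neither edge contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{wedge}(f), a shared diagonal with overlapping edges gives (B) or (C).

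Suppose first that a vertex $x$ of $R'$ lies in $\inte D_a$. We claim that each neighbor $y$ of $x$ in $R'$ lies in $D_b$, and hence in $W_b$. Otherwise $y$ is compatible with $W_a$, which agrees with $\B(b_\pm)$ near $x$. Then $x-y$ is an outer normal of $\B(b_\pm)$ at $x$. So either $y=b_\pm$, or $x\in E_a$ and $x-y=\lambda(x-b_+)+\mu(x-b_-)$ with $\lambda+\mu\ge1$. In both cases $y\in D_b$, which proves the claim.

If one of the two neighbors lies in $\inte D_b$, the same argument puts the fourth vertex of $R'$ in $W_a$, and (B) follows from Lemma \ref{wedge}(d). Otherwise the neighbors are $b_\pm$, by Lemma \ref{wedge}(c). Then $x$ is interior to $E_a$, so the edges overlap.

By symmetry, we may now assume that no vertex of either rhombus is interior to one of the sets $D_a,D_b$ of the other. The vertices of each are then compatible with the edges of the other. If (A) fails, some point of an edge $E'$ of $R'$ is incompatible with, say, $E_a$, and so lies in $\inte D_b$. On both sides of this point, $E'$ meets $W_b\cap\partial D_b$. By Lemma \ref{wedge}(c), it does so at $b_+$ and $b_-$. By our assumption these are the endpoints of $E'$, so the diagonal $b_\pm$ is shared. Since $E'$ enters $\inte D_b$, the midpoint of the other edge of $R'$ is interior to $E_a$. Again the edges overlap.
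\end{proof}

\subsection{Negligible errors and deep directions}\label{setting}

From here to the end of Section \ref{exact} we fix a small $\eps>0$ and a finite set $S$ of diameter 1. We assume that the graph $G_\eps$ on $S$, which joins the pairs at distance at least $1-\eps$, is \emph{not 3-colorable}. Put $\delta=\eps^\theta$.

A quantity is \emph{negligible} if it is at most $C\eps^c\delta^{-C}$. The proof uses only $O(1)$ bounds of this form, and their constants do not depend on $\theta$. We choose $\theta$ so small that all of them are below $\delta^{10}$ for small $\eps$. Two sets are \emph{almost compatible} if the distances between them exceed 1 by at most a negligible amount. By (F2) and Lemma \ref{wedge}(a), a set almost compatible with an edge of a rhombus is almost compatible with its wedge. A rhombus is \emph{admissible} if its vertices are negligibly close to $S$.

\begin{lemma}\label{round}
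Let $\eta$ be small, and consider at most eight points with mutual distances at most $1+\eta$. They can be moved by at most $C\eta^c$ so that all distances are at most 1, and those that were at least $1-\eta$ become equal to 1.
\end{lemma}

\begin{proof}
Fix the set of pairs whose distance should become 1. On the compact set of tuples in a ball of radius 3, the sum $f$ of the violations of the required conditions is continuous and semialgebraic. If $f$ has no zero, it is bounded below, and this case does not occur for small $\eta$. Otherwise let $g$ be the distance to the zero set of $f$. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that $|g|^N\le C|f|$, for some $N$ and $C$, whenever $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes where $f$ does. This gives the claim.
\end{proof}

A direction $u$ is \emph{deep} if $S$ has a completion for which both $\xi(u)$ and $\xi(-u)$ are at distance at least $\delta$ from $S$. Clearly $-u$ is then deep too.

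\begin{lemma}\label{margin}
Let $x,y_1,\dots,y_n$ be negligibly close to $S$, with $|x-y_i|=1$. Every deep direction is at distance at least $\delta/2$ from the hull of the directions $x-y_i$.

In particular, a deep direction negligibly close to the rectangle of an admissible rhombus lies inside it, at distance at least $\delta/2$ from its boundary. Such a rhombus has $\alpha,\beta\ge\delta/4$.
\end{lemma}

\begin{proof}
For any completion, $\xi$ is negligibly close to $S$ on this hull, by Lemma \ref{width}(a),(b). Now use that $\xi$ is 1-Lipschitz. Up to sign, each side of the rectangle is such a hull.
\end{proof}

\section{The Key Lemma}\label{keysec}

\begin{lemma}\label{key}
There is a finite family of admissible rhombi whose rectangles cover all deep directions.
\end{lemma}

We first establish six properties. Fix a deep direction $u_0$ and a completion witnessing it. We call $\pm u_0$ the \emph{poles}, and measure longitudes and winding numbers about their axis. As in \cite{Swa}, we draw walks on the sphere of directions. Here, however, the drawing has crossings.

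A \emph{chain} is a closed spherical polygon divided into consecutive \emph{arcs}, colored alternately black and white. An arc may contain several sides or be a single point. Each arc has an \emph{owner} $x\in S$. We require $|\xi(u)-x|$ to be negligible on a black arc, and $|\xi(-u)-x|$ on a white arc. The largest of these quantities is the \emph{error}. A chain stays at distance at least $\delta/2$ from the poles.

Let $\ell$ be the number of color changes of a chain and $w$ its winding number. Its \emph{cost} is $\ell-6w$. More generally, the cost of a colored path is its number of color changes minus $3/\pi$ times its increase in longitude. The common end of two arcs counts as two colored points, one on each arc.

Arcs of the same color that come negligibly close have negligibly close owners. We may therefore glue $O(1)$ such arcs into one.

{\bf [P1]} A chain is \emph{straight} if each arc is a single segment. By Lemma \ref{width}(b), the hull of an arc misses the poles, and replacing every arc by the segment between its ends gives a straight chain with the same $\ell$ and $w$. In particular, $w\ne0$ implies $\ell\ge4$.

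{\bf [P2]} \emph{There is a straight chain $\Gamma$ of negative cost.}

We use the potential method that goes back to Minty \cite{Min}. For an edge $xy$ of $G_\eps$, let $u_{xy}$ be the direction of $x-y$. For fixed $x$, the hull of these directions misses the poles, by Lemma \ref{width}(a),(b). We may thus choose their longitudes $\phi(x,y)$ in a real interval of length less than $\pi$. Then $k(x,y)=(\phi(x,y)-\phi(y,x))/\pi$ is an odd integer, and $k(y,x)=-k(x,y)$. Consider the inequalities
\[
f(y)-f(x)\le\tfrac12\bigl(3k(x,y)+1\bigr)\qquad\text{for all ordered edges }(x,y).
\]
An integer solution would satisfy $2f(y)-2f(x)-3k(x,y)=\pm1$, so $f \bmod 3$ would be a proper coloring. Hence there is no solution, and some closed walk $x_0,\dots,x_\ell=x_0$ has $\ell+3\sum k(x_i,x_{i+1})<0$. Traversing it twice if necessary, we assume that $\ell$ is even.

Take the polygon with vertices $(-1)^iu_{x_ix_{i+1}}$. Give the side ending at this vertex the owner $x_i$, and color it black for even $i$ and white for odd $i$. This is a straight chain. Along the side of $x_i$ the longitude increases by $\phi(x_i,x_{i+1})-\phi(x_i,x_{i-1})$, so $2w=\sum k(x_i,x_{i+1})$. The reversed chain has negative cost.

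{\bf [P3]} \emph{Let $u$ be a point of a straight chain and $u^*$ a point of any chain, negligibly close to $u$. Then the two chains have points $P$ and $P^*$ of the same color such that $P$ lies on the side through $u$, and the subpaths from $u$ to $P$ and from $u^*$ to $P^*$ have negligible diameter.}

If $u$ and $u^*$ have the same color there is nothing to do. Suppose that $u$ is black and $u^*$ is white. By Lemma \ref{width}(c), either $u$ is negligibly close to an end of its side, or the whole arc of $u^*$ has negligible diameter. In the first case let $P$ be that end and $P^*=u^*$. In the second let $P=u$ and let $P^*$ be an end of the arc. The other case is symmetric.

The path from $P$ to $u$, then straight to $u^*$, and then to $P^*$ is called a \emph{link}. We give it the common color of $P$ and $P^*$.

{\bf [P4]} A \emph{cut} of a closed polygon exchanges the continuations of two passages through the same point. A polygon with $w\ge2$ can be divided by $N-1$ cuts into $N\ge w$ closed polygons of winding number $\pm1$: decompose it into simple polygons, and reattach those of winding number 0. The cuts form a tree on these $N$ polygons. The cut at a leaf, performed alone, gives two polygons with nonzero winding numbers.

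\emph{If some chain of negative cost has $\ell=O(1)$, then some chain has $\ell=4$ and $w\ne0$.}

Indeed, straighten the chain. If $w=1$ we are done, by [P1]. If $w\ge2$, take a cut as above and apply [P3] to its two passages. Split the chain at $P$ and $P^*$, and close both parts by the link. Since the chain is far from the poles, the two new chains have the winding numbers of the two polygons given by the cut. Their color changes add up to $\ell$, so both are shorter by [P1], and one has negative cost. Repeat this $O(1)$ times.

{\bf [P5]} By the argument of [P3], there is a negligible $r>0$ with the following property. If a black side and a white side of $\Gamma$ meet, then the common point is within $r$ of an end of the black side, or the white side has length at most $r$.

Besides the original coloring of $\Gamma$, we consider two others. In one, the points of each black side within $2r$ of an end are handed over to the adjacent white side. In the other, the colors exchange roles. Neither coloring increases the number of color changes. Moreover, \emph{if two sides of $\Gamma$ meet at a point, they have the same color near that point in at least one of the three colorings.}

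Fix a negligible $\eta_1$ such that every closed polygon made of at most 200 pieces of sides of $\Gamma$, in any one of these colorings, is a chain of error at most $\eta_1$.

{\bf [P6]} A \emph{hexagon} is a chain with $\ell=6$, $w=1$, at most 200 sides and error at most $\eta_1$. Its cost is 0. Hence there is a function $\psi$ on its colored points such that moving forward from $P$ to $P'$ costs $\psi(P')-\psi(P)$.

Suppose that a chain of negative cost is divided at colored points $P_1,\dots,P_n$, in cyclic order, and that each $P_i$ is linked to a point $P_i^*$ of some hexagon. The $i$th \emph{passage} goes from $P_i^*$ to $P_i$, along the chain to $P_{i+1}$, and then to $P_{i+1}^*$. Its \emph{weight} is its cost plus $\psi(P_i^*)-\psi(P_{i+1}^*)$. The weights add up to the cost of the chain.

Regard the passages as arrows between hexagons. They form a closed walk, so some simple cycle of passages has negative weight. Joining its passages by forward paths along the hexagons gives a closed colored polygon whose cost is this weight. If the cycle has $O(1)$ passages, it is a chain of negative cost.

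\begin{proof}[Proof of Lemma \ref{key}]
We look for a chain with $\ell=4$ and $w\ne0$.

Fix a negligible $t>0$ such that the links given by [P3] at common points of $\Gamma$ and a hexagon have diameter at most $t/3$. Choose a maximal family of hexagons at mutual spherical distances greater than $t$; it may be empty. Each hexagon is connected and separates the poles. The family can therefore be numbered $\Lambda_1,\Lambda_2,\dots$ so that $\Lambda_j$ separates $\Lambda_i$ from $\Lambda_k$ whenever $i<j<k$.

{\bf Step 1: confining the chain.} If $\Gamma$ meets at most one member of the family, put $\Gamma_1=\Gamma$. Otherwise, mark each point at which $\Gamma$ arrives at a member different from the last one visited, and link it to that member by [P3]. Consecutive marks lie on consecutive members and are more than $t$ apart, so the points $P_i$ occur in the same order as the marks. The simple cycle of [P6] thus has two passages. It gives a chain $\Gamma_1$ of negative cost which meets only two consecutive members.

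In either case there are at most four members, including those met by $\Gamma_1$, which separate $\Gamma_1$ from all the others. Let $Z$ be the closed $t$-neighborhood of their union. By maximality of the family,
\begin{equation}\label{nohex}
\Gamma_1\setminus Z\ \text{ contains no hexagon.}
\end{equation}

{\bf Step 2: avoiding $Z$.} Call a side of $\Gamma_1$ \emph{regular} if it and its two neighbors are consecutive whole sides of $\Gamma$. All but $O(1)$ sides are regular. On every regular side that meets $Z$, choose a point of $Z$ and link it by [P3] to one of the four members, using a point $u^*$ within distance $t$. Order the resulting points $P_i$ along $\Gamma_1$ and apply [P6]. We obtain a chain $\Gamma_2$ of negative cost with at most four passages. If no regular side meets $Z$, put $\Gamma_2=\Gamma_1$.

A regular side that meets $Z$ carries a point $P_i$, so it can occur only at the beginning or end of a passage. Thus $\Gamma_2$ consists of $O(1)$ runs of consecutive sides of $\Gamma$ that miss $Z$, together with $O(1)$ further segments. Each further segment lies in $Z$, or is a piece of a side of $\Gamma$ and lies in $\Gamma_1$.

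{\bf Step 3: counting.} Let $w$ be the winding number of $\Gamma_2$. Since its cost is negative, $\Gamma_2$ has fewer than $6w$ color changes, and hence at most $6w+O(1)$ sides. If $w=O(1)$, we finish by [P4]. Otherwise, cut $\Gamma_2$ into $N\ge w$ polygons of winding number $\pm1$.

Only $O(1)$ of these polygons meet $Z$. Indeed, only $O(1)$ segments of $\Gamma_2$ meet $Z$, each in $O(1)$ intervals. A polygon that meets $Z$ either uses one of the $O(1)$ exits from $Z$, or lies in $Z$. In the latter case it uses at least $2\pi$ of the total variation of longitude along those segments, which is $O(1)$. As the cuts form a tree, only $O(1)$ of them lie in $Z$.

Color the pieces of sides of $\Gamma$ by one of the three colorings of [P5], and color the remaining segments black. Each choice gives at most $6N+O(1)$ color changes. A cut adds at most two changes, and adds none if its two incoming pieces have the same color. By [P5], one of the colorings has this property at a third or more of the cuts outside $Z$. For this coloring, the $N$ polygons have in total at most
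\[
6N+\tfrac43N+O(1)\ \text{ color changes}\qquad\text{and}\qquad 8N+O(1)\ \text{ sides}.
\]
So at most $\frac{11}{12}N+O(1)$ of them have eight or more changes, and at most $\frac1{25}N+O(1)$ have more than 200 sides. Since $\frac{11}{12}+\frac1{25}<1$ and $N$ is large, some polygon misses $Z$ and has at most six changes and at most 200 sides. It is a chain of error at most $\eta_1$ contained in $\Gamma_1\setminus Z$. By \eqref{nohex} it cannot have six changes, in either orientation. Hence it has $\ell=4$.

{\bf Step 4: the rhombus.} Straighten a chain with $\ell=4$ and $w\ne0$. Since it winds about the axis, the hull of its four corners contains a pole. Each corner is negligibly close to the difference of the adjacent black and white owners. By Lemma \ref{round}, a negligible motion of the four owners makes these four distances, and the diameter, equal to 1. By Lemma \ref{margin}, the resulting points form an admissible rhombus with $u_0\in\pm Q$. Exchanging the diagonals if necessary, we have $u_0\in Q$. There are finitely many quadruples of owners, so finitely many rhombi suffice.
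\end{proof}

\section{Main Results}\label{results}

\subsection{From rhombi to extremal configurations}\label{exact}

The rhombi of Lemma \ref{key} may overlap, and they need not fit into one set of diameter 1. The next two lemmas correct this.

\begin{lemma}\label{select}
There is a finite family of admissible rhombi, all with $\alpha,\beta\ge\delta/4$, such that the sets $\pm Q$ cover all deep directions and the edges of different rhombi are almost compatible.
\end{lemma}

\begin{proof}
Let $R_1,R_2,\dots$ be the rhombi of Lemma \ref{key} whose rectangles $Q_k$ contain a deep direction, ordered by non-increasing area of $Q_k$. A deep direction in $Q_k$ is \emph{new} if it lies in no $\pm Q_j$ with $j<k$. By Lemma \ref{margin}, it is then at distance at least $\delta/2$ from these sets.

Fix $k$ such that $Q_k$ has a new direction. We find an admissible subrhombus $R_k'$ of $R_k$ whose rectangle contains all new directions, and whose edges are almost compatible with those of every $R_j$, $j<k$. By Lemmas \ref{wedge}(f) and \ref{margin}, the rhombi $R_k'$ then form the required family. We use the coordinates of $R_k$.

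{\bf [a]} \emph{Let $q,q'\in E_b$ be negligibly close to $S$. A deep direction $u\in Q_k$ lies in the rectangle of $(a_\pm;q,q')$ if and only if $u_2/u_3$ lies between the values of this ratio at $a_+-q$ and $a_+-q'$.}

In the coordinates $(u_1/u_3,u_2/u_3)$, the smaller rectangle is a trapezoid inside the strip described by this condition. The rest of the part of $Q_k$ in the strip lies in the two hulls of $\{a_i-b_-,\,a_i-q,\,a_i-q',\,a_i-b_+\}$, $i=\pm$. These contain no deep direction, by Lemma \ref{margin}.

{\bf [b]} \emph{For $j<k$, either the edges of $R_j$ and $R_k$ are almost compatible, or a point $q_j$ negligibly close to $S$ divides an edge of $R_k$ into two arcs, one of which we call free. The subrhombus given by the free arc contains all new directions in its rectangle, and its edges are almost compatible with those of $R_j$.}

Apply Lemma \ref{round} to $R_j\cup R_k$, and Lemma \ref{two} to the resulting rhombi $\hat R_j,\hat R_k$. Case (A) gives the first alternative. Case (B) is impossible. Indeed, a disc of radius $\delta/3$ about a new direction lies in $\hat Q_k$ and misses $\pm\hat Q_j$. This excludes $\hat Q_k\subset\pm\hat Q_j$. It also excludes $\hat Q_j\subset\pm\hat Q_k$, because the area of $\hat Q_k$ exceeds that of $\hat Q_j$ by at most a negligible amount.

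In case (C), a vertex of $\hat R_j$ divides an edge of $\hat R_k$ into a shared arc and a free arc. The rectangle given by the shared arc lies in $\pm\hat Q_j$. The rectangle given by the free arc only touches $\pm\hat Q_j$ along a side. By Lemma \ref{two}, the edges of this free subrhombus are compatible with those of $\hat R_j$. Carry the dividing point back to the edge of $R_k$. By [a], all new directions lie on the free side.

{\bf [c]} The points $q_j$ are negligibly close to $S$, so they are almost compatible with one another. By Lemma \ref{wedge}(e), on one of the two edges, say $E_a$, all of them are negligibly close to endpoints. A free arc cannot have negligible length, by Lemma \ref{margin}. For such $j$, the free subrhombus therefore differs negligibly from $R_k$, and the first alternative of [b] holds.

Let $R_k'$ be given by the intersection of the free arcs on $E_b$, or by $E_b$ itself if there are none. By [a], its rectangle contains all new directions. Its edges are almost compatible with those of each $R_j$, by [b] and Lemma \ref{wedge}(f).
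\end{proof}

\begin{lemma}\label{shrink}
Let $R$ be a rhombus with $\alpha,\beta\ge\delta/4$. There is a rhombus $\tilde R$ whose vertices are within $C\delta^3$ of those of $R$, such that each edge $\tilde E$ of $\tilde R$ lies in the convex hull of the corresponding edge $E$, and every point almost compatible with $E$ is compatible with $\tilde E$.
\end{lemma}

\begin{proof}
Put $\alpha'=\alpha-\delta^3$, $\beta'=\beta-\delta^3$, $A=\alpha^2-\alpha'^2$ and $B=\beta^2-\beta'^2$. Then $\delta^4/4\le A,B\le\delta^3$. By concavity of the square root,
\[
\kappa=\sqrt{h^2+A}+\sqrt{h^2+B}-h-\sqrt{h^2+A+B}\ \ge\ cAB\ \ge\ c\delta^8 .
\]
Also, $\kappa$ is at most both $\sqrt{h^2+A}-h$ and $\sqrt{h^2+B}-h$. The points
\[
\tilde a_\pm=\bigl(\pm\alpha',\,0,\,\sqrt{h^2+A}-\tfrac\kappa2\bigr),\qquad
\tilde b_\pm=\bigl(0,\,\pm\beta',\,h-\sqrt{h^2+B}+\tfrac\kappa2\bigr)
\]
form a rhombus. Its edge $\tilde E_a$ lies in the half-plane $x_2=0$, $x_3\ge h$, and its center lies below the origin. Hence every $\tilde p\in\tilde E_a$ satisfies $|\tilde p|^2\le|\tilde a_+|^2\le1-\beta^2-c\kappa$.

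The edge $E_a$ is the part of the circle $|x|^2=1-\beta^2$ in the same half-plane. So $\tilde p$ is a convex combination $\sum\lambda_ip_i$ of points of $E_a$, and for every $y$,
\[
|y-\tilde p|^2=\sum\lambda_i|y-p_i|^2-\bigl(1-\beta^2-|\tilde p|^2\bigr)\le\max_{p\in E_a}|y-p|^2-c\delta^8 .
\]
This margin exceeds the negligible error. The other edge is symmetric.
\end{proof}

As in \cite{LOR}, we reach an extremal configuration by adding vertices of the ball polyhedron. The next lemma, which holds for any $V$, always offers a choice between two of them.

\begin{lemma}\label{pair}
Let $V$ be a tight set of diameter 1 whose diameter graph has a cycle. If $V$ contains no extremal configuration, then $\B(V)$ has two principal vertices at distance greater than 1.
\end{lemma}

\begin{proof}
Let $L=\{v\in V: d(v)\le1\}$ and $D=\sum_{v\in L}(2-d(v))$. The set $V\setminus L$ contains the cycle and is not extremal, so $1\le m(V\setminus L)\le m(V)-D$.

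The principal vertices in $V$ contribute $2e(V)-2|V|+D$ to \eqref{euler}. The set $Y$ of the other principal vertices therefore satisfies $\sum_{z\in Y}(d(z)-2)=2m(V)-D$. If $V\cup Y$ had diameter 1, we would get $m(V\cup Y)\le D-m(V)<0$, which is impossible. Since $Y$ is compatible with $V$, two points of $Y$ are more than 1 apart.
\end{proof}

\begin{proposition}\label{complete}
In the setting of Section \ref{setting}, suppose also that the diameter graph of $S$ has a cycle. Then some extremal configuration has all its points within $3\delta$ of $S$.
\end{proposition}

\begin{proof}
Take the family of Lemma \ref{select}, and shrink each member $R$ to $\tilde R$ by Lemma \ref{shrink}. By (F2), each $y\in S$ is negligibly close to a point of $\B(R)$. This point lies in a wedge of $R$, or is compatible with both edges of $R$. Delete $y$ if the first case occurs for some $R$. Let $V_0$ consist of the remaining points of $S$ and the vertices of all the $\tilde R$.

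By Lemma \ref{shrink}, the remaining points of $S$ are compatible with all shrunken edges. The shrunken edges of one rhombus are almost compatible with the original edges of another, and hence compatible with its shrunken edges. So $V=V_0$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $V$ has diameter 1, and its diameter graph has a cycle.
\item $V$ is compatible with the edges of every $\tilde R$.
\item $\B(V)\subset\B(V_0)$.
\item Every point of $V$ is within $3\delta$ of $S$.
\end{enumerate}
The cycle in (1) is some $\tilde R$ or, if the family is empty, the cycle of $S$.

Suppose that $V$ satisfies (1)--(4) and contains no extremal configuration. We modify $V$ so that these properties persist and $m(V)$ decreases. Since $m(V)\ge0$, this proves the proposition.

If $V$ has an inessential point, remove it. By Theorem \ref{kmp} it lies on at most one diameter, so $m(V)$ decreases and (1)--(4) persist. Otherwise, Lemma \ref{pair} gives principal vertices $z,z'$ with $|z-z'|>1$. Neither belongs to $V$.

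{\bf [a]} \emph{Both $z$ and $z'$ are compatible with the wedges of every $\tilde R$.}

The normal cone of $\B(V)$ at $z$ is 3-dimensional. Otherwise three points of $V$ would lie on a great circle of the unit sphere about $z$, and the middle one would be inessential by (F1). On the other hand, (2) and (3) give $\tilde W_a\subset\B(V)\subset\B(\tilde b_\pm)$. So inside $\tilde D_a$, the body $\B(V)$ coincides with an intersection of two balls, whose normal cones have dimension at most 2. Thus $z\notin\inte\tilde D_a$, and likewise $z\notin\inte\tilde D_b$. Apply Lemma \ref{wedge}(b), and argue in the same way for $z'$.

{\bf [b]} \emph{There are points $y,y'\in\B(S)$ within $C\delta^3$ of $z,z'$, respectively.}

By (3), $z$ is compatible with the points of $S$ that were kept. A deleted point is negligibly close to a wedge of some $R$. By [a], $z$ is within $1+C\delta^3$ of every point of the corresponding edge of $R$. By (F2) and Lemma \ref{wedge}(a), the same holds for that wedge. Hence $z$ is within $1+C\delta^3$ of every point of $S$, and (F2) gives $y$. The same argument gives $y'$.

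{\bf [c]} \emph{One of $z,z'$ is within $3\delta$ of $S$.}

Suppose not. We first show that the direction $v$ of $y-y'$ is deep. If $|y-y'|\le1$, take a completion of $S\cup\{y,y'\}$. By Lemma \ref{width}(a), the points $\xi(\pm v)$ are within $C\delta^{3/2}$ of $y$ and $y'$, as required. If $|y-y'|=1+2g$ with $g>0$, take a completion of $S\cup\{y-gv,\,y'+gv\}$. Then $\xi(v)=y-gv$. For $x\in S$ we have $|x-\xi(v)|\ge g$, because $|x-y'|\le1$. We also have $|x-\xi(v)|\ge|x-y|-g$. Thus $|x-\xi(v)|\ge|x-y|/2\ge\delta$, and similarly for $\xi(-v)$.

Exchanging $z$ and $z'$ if necessary, $v$ lies in the rectangle of some $R$ in the family, at distance at least $\delta/2$ from its boundary. The direction $u$ of $z-z'$ is within $C\delta^3$ of $v$, so it lies in the rectangle of $\tilde R$. Lemma \ref{wedge}(d) gives points $p,q$ in the wedges of $\tilde R$ with $\langle p-q,u\rangle\ge1$. By [a],
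\[
|z-z'|=\langle z-q,u\rangle+\langle p-z',u\rangle-\langle p-q,u\rangle\le1,
\]
a contradiction.

Add to $V$ the vertex given by [c]. Properties (1)--(4) persist, by [a] and [c]. The new point lies on at least three diameters, so $m(V)$ decreases.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $S$ be any set of diameter 1. Given a partition of $S$ into three parts and a Reuleaux set $V$, assign each point of $V$ to the part of an almost nearest point of $S$. By Theorem \ref{finite}, two points of $V$ at distance 1 receive the same part. This gives $\Delta(S)\le2\rho(S)$.

For the upper bound, note that $\rho(S)\le1$, since we can place a vertex of a regular tetrahedron in $S$. So we may assume that $\Delta(S)<\eps$ with $\eps$ small. The graph joining the pairs of $S$ at distance at least $1-\eps$ is then not 3-colorable. By the de Bruijn--Erd\H os theorem \cite{BE}, the same holds for a finite subset $S'$.

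Take an edge of this finite graph, and a rhombus with $\alpha=\beta=\eps$ whose vertices are within $C\eps$ of the ends of that edge. Contract $S'$ towards its circumcenter by a factor $1-C'\eps$. As in (F2), a suitable absolute $C'$ makes it compatible with the rhombus. The union $S''$ is a finite set of diameter 1 within $O(\eps)$ of $S$, and its diameter graph has a cycle. Its graph $G_{C''\eps}$ is not 3-colorable, for an absolute constant $C''$.

Proposition \ref{complete} gives an extremal configuration within $O(\eps^\theta)$ of $S$. By Theorem \ref{finite}, it contains a Reuleaux set. Letting $\eps$ decrease to $\Delta(S)$ proves the upper bound. The last assertion of the theorem is proved in Section \ref{example}. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{limit}]
By Theorem \ref{main}, (ii) is equivalent to $\rho(S)=0$, and by compactness of the Hausdorff metric this is equivalent to (iii). Clearly (iii) implies (i). Each of (i) and (iv) implies $\rho(S)=0$, by Theorem \ref{finite}. Finally, let $V$ be a Reuleaux set within $\tau$ of $S$. By (F2), a homothety of ratio $1-3\tau$ makes a finite $\tau$-net of $S$ compatible with $V$. The union has diameter 1 and Borsuk number 4, and is at Hausdorff distance $O(\tau)$ from $S$. So (iii) implies (iv).
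\end{proof}

\subsection{A special configuration of ten points}\label{example}

We start from a symmetric version of the eight-point configuration of \cite{LOR}, and split two of its points. Put $g=1/\sqrt8$. By the intermediate value theorem there are $\sigma\in(0,0.05)$ and $\tau>0$ with
\[
2\sigma^2+4\tau^2=1,\qquad (\sigma+\tfrac12)^2+(\tau+g)^2=1 .
\]
Consider the points
\[
\begin{aligned}
&a_\pm=(\pm\tfrac12,0,g), && b=(0,-\tfrac12,-g), && b'=(0,\tfrac12,-g),\\
&z_\pm=(\mp\sigma,0,-\tau), && x=(0,\sigma,\tau), && x'=(0,-\sigma,\tau).
\end{aligned}
\]
The first four form a regular tetrahedron of side 1. The other pairs at distance 1 are $xz_\pm$, $x'z_\pm$, $a_+z_+$, $a_-z_-$, $bx$ and $b'x'$. All remaining distances are smaller.

For small $\eta>0$ we make four changes, keeping the mirror symmetry in the first coordinate.
\begin{itemize}
\item Replace $b$ by two nearby points $y_\pm$, where $y_+$ has first coordinate $-\eta$ and is at distance 1 from $a_+$ and $b'$.
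\item Replace $x$ by $x_\pm=(\pm\eta,\sigma,\tau')$, with $\tau'$ near $\tau$ chosen so that $|x_+-y_+|=1$.
\item Move $z_+$ in the plane of second coordinate 0, so that it is at distance 1 from $x_+$ and $a_+$.
\item Move $x'$ in the mirror plane, so that it is at distance 1 from $z_\pm$ and $b'$.
\end{itemize}
The implicit function theorem provides these points, with displacements $O(\eta)$. In the last two steps the determinant is, up to a nonzero factor, $2\tau(\sigma+\frac12)-\sigma(\tau+g)\neq0$. Let $S_\eta$ be the resulting set of ten points. Then
\[
|x_+-y_-|^2=1-4\eta^2,\qquad |y_+-a_-|^2=1-2\eta,\qquad |z_+-x_-|^2=1-4\sigma\eta+O(\eta^2).
\]
Hence $S_\eta$ has diameter 1. Let $H$ be the graph with the following edges and their mirror images:
\[
a_+a_-,\quad a_+b',\quad y_+a_+,\quad y_+b',\quad x_+y_+,\quad x_+y_-,\quad x_+z_+,\quad z_+a_+,\quad z_+x',\quad x'b' .
\]
Its edges have length at least $1-4\eta^2$, and all other distances are at most $1-c\eta$.

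The graph $H$ is not 3-colorable. If $a_+,a_-,b'$ have colors $1,2,3$, then $y_+,y_-$ have colors $2,1$, and both $x_\pm$ have color 3. So $z_+,z_-$ have colors $2,1$, and no color is left for $x'$. Thus $\Delta(S_\eta)\le4\eta^2$.

If the edge $x_+y_-$ is removed, the coloring can be completed by giving $x_+,x_-,z_+,z_-,x'$ the colors $1,3,3,1,2$. By symmetry, removing $x_-y_+$ also leaves a 3-colorable graph.

Now let $V$ have diameter 1 and lie within $c'\eta$ of $S_\eta$, where $c'$ is a small constant. Sending each point to its nearest point of $S_\eta$ maps the diameters of $V$ to edges of $H$. The edges $x_+y_-$ and $x_-y_+$ cannot both occur. Otherwise the corresponding points $\bar x_\pm,\bar y_\pm\in V$ would satisfy
\[
0\ge|\bar x_+-\bar y_+|^2+|\bar x_--\bar y_-|^2-|\bar x_+-\bar y_-|^2-|\bar x_--\bar y_+|^2
=2\langle\bar x_+-\bar x_-,\ \bar y_--\bar y_+\rangle .
\]
But both vectors in the inner product are within $2c'\eta$ of $(2\eta,0,0)$, so it is positive. Hence $a(V)\le3$, and $V$ is not a Reuleaux set. We conclude that
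\[
\rho(S_\eta)\ge c'\eta\ge\tfrac{c'}2\,\Delta(S_\eta)^{1/2}.
\]
As $\Delta(S_\eta)\to0$ and $\rho(S_\eta)>0$, no exponent larger than $1/2$ is possible. \hfill$\square$

\section{Concluding remarks}

Theorem \ref{main} shows that the characterization of \cite{LOR} is stable with a power law, and that this law is not linear. It leaves open the best exponent, and in particular whether $\rho(S)\le C\sqrt{\Delta(S)}$ always holds. The exponent given by our proof is very small, and we have not computed it. Most of the loss comes from the repeated use of Lemma \ref{width}(c) in [P4], and Lemma \ref{round} adds a further loss. Reaching the optimal exponent would seem to require a way of resolving all the crossings of a chain at once.

\end{document}
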